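\documentclass[11pt]{amsart}
\usepackage{amssymb,mathrsfs,enumerate,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand\C{\mathbb C}
\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}
\newcommand\D{\mathbb D}
\newcommand\Acal{\mathcal A}
\newcommand\bA{\mathbf A}
\newcommand\gf{\mathfrak g}
\newcommand\Cscr{\mathscr C}
\newcommand\Mscr{\mathscr M}
\newcommand\Nscr{\mathscr N}
\newcommand\Pscr{\mathscr P}
\newcommand\Zscr{\mathscr Z}
\newcommand\Imm{\mathrm{Imm}}
\newcommand\CMI{\mathrm{CMI}_{\mathrm{nf}}}
\newcommand\Flux{\mathrm{Flux}}
\newcommand\Id{\mathrm{Id}}
\newcommand\Mo{\mathring M}

\begin{document}

\title{Families of complete bounded minimal surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
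Let $M$ be a compact bordered surface carrying a continuous family of complex structures, and let $n\ge3$. We show that every continuous family of nonflat conformal minimal immersions $M\to\R^n$ is a uniform limit of continuous families of complete ones. This solves Forstneri\v c's Calabi--Yau problem for families. We also construct complete proper families in any convex domain. It follows that complete minimal immersions which are continuous up to the boundary form a space with the weak homotopy type of the space of all smooth immersions. For those which are proper in the ball, there is an additional factor, the free loop space of $S^{n-1}$, for each end.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

We solve the Calabi--Yau problem for minimal surfaces with parameters and varying complex structures. We then use the solution to determine the weak homotopy type of some natural spaces of complete bounded minimal surfaces.

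Calabi conjectured that a complete minimal surface in $\R^3$ cannot be bounded. Nadirashvili \cite{N} disproved this in 1996 with an immersed disc. Mart\'in and Morales \cite{MM} made such discs proper in convex domains, and Mart\'in and Nadirashvili \cite{MN} found examples which are continuous up to the boundary. Control of the complex structure came with the Riemann--Hilbert method of Alarc\'on and Forstneri\v c \cite{AF15}. With it, Alarc\'on, Drinovec Drnov\v sek, Forstneri\v c, and L\'opez \cite{ADFL15} proved that any conformal minimal immersion of a compact bordered Riemann surface is a uniform limit of complete ones. See \cite[Chapter 7]{AFL} for the history and \cite{AFsym} for a recent equivariant version.

These results concern one surface at a time. Forstneri\v c \cite[Problem 8.7]{F} asked whether the global existence theorems hold for families. Alarc\'on and Forstneri\v c \cite{AF26} answered parts (a)--(c) of his problem, on properness, for continuous families of immersions. Part (d) asks for families of complete bounded minimal surfaces.

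Throughout, $M$ is a compact, connected, smoothly bounded domain in an oriented open surface $X$, with interior $\Mo$ and boundary $bM$, and $n\ge3$. The parameter space $B$ is a locally compact separable metric space, and $\{J_b\}_{b\in B}$ is a continuous family of positively oriented complex structures on $X$ of local H\"older class $\Cscr^\alpha$, $0<\alpha<1$. For a map $u$ on $B\times M$ we write $u_b=u(b,\cdot)$. A \emph{regular family} is a continuous map $u:B\times M\to\R^n$ such that the $u_b$ are immersions depending continuously on $b$ in $\Cscr^1(M)$, and each $u_b$ is a nonflat $J_b$-conformal minimal immersion on $\Mo$. A \emph{complete family} is a continuous map $u:B\times\Mo\to\R^n$ such that each $u_b$ is a complete $J_b$-conformal minimal immersion. Our main result is the following.

\begin{theorem}\label{th:CY}
Given a regular family $u:B\times M\to\R^n$ and a continuous function $\epsilon:B\to(0,\infty)$, there is a continuous map $\tilde u:B\times M\to\R^n$ whose restriction to $B\times\Mo$ is a complete family and which satisfies
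\[
 \max_M|\tilde u_b-u_b|<\epsilon(b),\qquad
 \Flux_{\tilde u_b}=\Flux_{u_b}\qquad\text{for all } b\in B.
\]
\end{theorem}

Recall that a conformal immersion $u$ is minimal exactly when it is harmonic. It is \emph{nonflat} if its image lies in no affine $2$-plane, and \emph{complete} if the induced metric is complete. Complete bounded surfaces are nonflat. The \emph{flux} of $u$ assigns to a loop the imaginary part of the period of $2\partial u$ over it.

When $B$ is a compact Euclidean neighbourhood retract, the proof of \cite[Theorem 1.1]{AF26} provides regular families in $\R^3$ with any flux. Hence \cite[Problem 8.7 (d)]{F} has an affirmative answer.

\begin{corollary}\label{cor:exist}
If $B$ is a compact Euclidean neighbourhood retract, then there is a bounded complete family $B\times\Mo\to\R^3\subset\R^n$ with any given continuous family of flux homomorphisms $H_1(M,\Z)\to\R^3$.
\end{corollary}

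We can also make families proper in convex domains. For a single surface, see \cite{MM,ADFL15}.

\begin{theorem}\label{th:convex}
Assume that $B$ is compact and $D\subset\R^n$ is a convex domain. Every regular family $u:B\times M\to D$ can be approximated, uniformly on compact subsets of $B\times\Mo$, by complete families $\tilde u$ with the same flux such that $\tilde u:B\times\Mo\to D$ is a proper map. If $D$ is bounded with smooth strongly convex boundary, then $\tilde u$ can be chosen to extend continuously to $B\times M$.
\end{theorem}

We now pass to spaces of minimal surfaces, with no complex structure prescribed. Let $\Mscr$ be the space of continuous maps $M\to\R^n$ which are smooth nonflat minimal immersions on $\Mo$. It carries the topology of uniform convergence on $M$ together with smooth convergence on compact subsets of $\Mo$. Consider the subspaces
\[
 \Mscr^c=\{u\in\Mscr: u|_{\Mo}\text{ is complete}\},\qquad
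 \Pscr=\{u\in\Mscr^c:u(bM)\subset S^{n-1}\}.
\]
The elements of $\Pscr$ are complete and proper in the open unit ball. Let $\Imm(\Mo)$ be the space of all smooth immersions $\Mo\to\R^n$.

\begin{theorem}\label{th:hp}
The following maps, given by restriction, are weak homotopy equivalences.
\begin{enumerate}[\rm(a)]
\item $\Mscr^c\longrightarrow\Imm(\Mo)$.
\item $\Pscr\longrightarrow\Imm(\Mo)\times\Cscr(bM,S^{n-1})$.
\end{enumerate}
\end{theorem}

Part (a) is the parametric h-principle for the Calabi--Yau problem. In particular, two surfaces in $\Mscr^c$, or in $\Pscr$, are joined by a path of such surfaces as soon as they are regularly homotopic. For $n=3$ both spaces thus have exactly $2^l$ path components, where $l$ is the rank of $H_1(M,\Z)$. Part (b) shows that the boundary values carry further homotopy invariants, and that all of them occur, independently of the Gauss map. It resembles Segal's theorem on rational functions \cite{S}. For conformally parameterised discs we obtain explicit answers.

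\begin{corollary}\label{cor:disc}
The space of continuous maps $\overline\D\to\R^3$ which are complete conformal minimal immersions on the open disc $\D$, with the uniform topology, is weakly equivalent to $SO(3)$. The subspace of those which are proper in the unit ball is weakly equivalent to $SO(3)\times\Cscr(S^1,S^2)$, so it has fundamental group $\Z_2\times\Z$.
\end{corollary}

The closest earlier results are the h-principles of Forstneri\v c and L\'arusson \cite{FL} for nonflat conformal minimal immersions, and of Alarc\'on and L\'arusson \cite{AL} for complete ones. Both concern a fixed complex structure and the compact-open topology, and neither gives boundedness.

The difficulty in our proofs comes from branch points. The Riemann--Hilbert method attaches small, rapidly rotating flat discs along $bM$, and the branch points which may arise are removed by general position. In $\R^3$ a branch point is a zero of a spinor with values in $\C^2$, so it can be stable in a family with two or more parameters. We deform the Weierstrass data only by holomorphic maps into the group $SO(n,\C)$, so branch points never appear. The price is that we cannot prescribe the attached discs, which have critical points moving with the data. We construct one compact family of model discs which can be attached in this way and which still push the whole boundary outwards (Lemma \ref{lem:model}). This gives a Riemann--Hilbert lemma whose constants depend only on $n$ (Lemma \ref{lem:RH}). We combine it with three known devices: substitution of high powers of a boundary coordinate \cite{FG,AF15}, period dominating sprays \cite{AF14}, and Nadirashvili's use of Pythagoras' theorem \cite{N}.

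Several questions remain open. We do not obtain embeddings for $n\ge5$ or injectivity on $bM$, both of which are known for single surfaces \cite{ADFL15}. We do not bound the conjugate surfaces, so the analogous problem for null curves is not settled here. Nor do we treat minimally convex domains \cite{ADFL19}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Families of complex structures}
We may assume that $X$ is the union of $M$ and an open collar. Fix $p_0\in\Mo$. We use the following known results; the first three are also recalled in \cite{AF26}.
\begin{enumerate}[(F1)]
\item Given $b_0\in B$ and a smoothly bounded domain $\Omega\Subset X$, there is for $b$ near $b_0$ a continuous family of $(J_b,J_{b_0})$-biholomorphisms $\Psi_b:\Omega\to\Psi_b(\Omega)\subset X$ of class $\Cscr^{1,\alpha}$, with $\Psi_{b_0}=\Id$ \cite[Corollary 4.5]{F}.
\item A continuous family of $\Cscr^\alpha$ complex structures on $\overline\D$ is uniformised by a continuous family of $\Cscr^{1,\alpha}$ diffeomorphisms of $\overline\D$ fixing $0$ and $1$; see \cite{AB} and \cite[Proposition 2.1]{AF26}.
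\item If $B$ is a finite complex, there is a continuous family of $J_b$-holomorphic immersions $X\to\C$ \cite[Corollary 8.3]{F}.
\item For an open Riemann surface $V$, the inclusion of the space $\CMI(V)$ of nonflat conformal minimal immersions $V\to\R^n$ into $\Imm(V)$ is a weak homotopy equivalence. Indeed, the differential maps both spaces by weak equivalences to the space of maps from $V$ to the Stiefel manifold $V_2(\R^n)$, by \cite[Corollary 1.3]{FL} and the Smale--Hirsch theorem \cite{H}.
\end{enumerate}

Let $\Acal$ be the algebra of continuous functions on $B\times M$ which are $J_b$-holomorphic on $\{b\}\times\Mo$ for all $b$. By (F1) and a cutoff in $b$, every $J_{b_0}$-holomorphic function on $X$ agrees on $\{b_0\}\times M$ with an element of $\Acal$.

There is a continuous family $\theta=\{\theta_b\}$ of nowhere vanishing $J_b$-holomorphic $1$-forms on $M$. To see this, let $\vartheta_b$ be the $(1,0)$-part of a fixed nowhere vanishing real $1$-form. The Oka principle gives a holomorphic form $\exp(\ell)\vartheta_{b_0}$ on $(X,J_{b_0})$ with $\ell$ continuous. Its pullbacks by $\Psi_b$ have the form $\exp(\ell_b)\vartheta_b$ for $b$ near $b_0$. Two such local families $\ell_b$ differ by holomorphic functions, so they can be patched by a partition of unity on $B$.

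\subsection{Conformal minimal immersions and their periods}
Write $x\cdot y=\sum x_jy_j$ for $x,y\in\C^n$, and set
\[
 \bA=\{x\in\C^n\setminus\{0\}:x\cdot x=0\},\qquad \gf=\mathfrak{so}(n,\C).
\]
The matrices $\exp(T)$, $T\in\gf$, preserve $\bA$. Define $x\wedge y\in\gf$ by $(x\wedge y)z=(y\cdot z)x-(x\cdot z)y$. This formula shows that $\gf z=z^\perp=\{x:x\cdot z=0\}$ for every $z\ne0$.

The Weierstrass data $f=2\partial u/\theta$ of a regular family belong to $\Acal^n$ and take values in $\bA$. The induced length element is $|f\theta|/\sqrt2$, and $L(u_b)$ denotes the induced distance from $p_0$ to $bM$. Nonflatness means that $f_b(M)$ lies in no complex line through $0$.

A \emph{deformation} of $u$ is a regular family $u^t_b$ over $B\times[0,1]$, with complex structures $J_b$, such that $u^0=u$ and neither $u^t_b(p_0)$ nor the flux of $u_b^t$ depends on $t$. We say that a deformation with certain properties can be chosen \emph{small on compacts} if, for any compact $K\subset\Mo$, it can be chosen with $u^t-u$ and $f^t-f$ arbitrarily small on $B\times K$, uniformly in $t$.

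\emph{From here to the end of Subsection \ref{ss:two}, the space $B$ is compact.}

\begin{lemma}\label{lem:period}
Let $f$ be the Weierstrass data of a regular family. Let $f_N^t\in\Acal^n$ be homotopies with $f_N^0=f$ which converge to $f$ as $N\to\infty$, uniformly in $t\in[0,1]$ and on compact subsets of $B\times\Mo$. For large $N$ there are homotopies $T^t_N\in\Acal\otimes\gf$ with $T_N^0=0$, tending uniformly to $0$, such that $(\exp(T_N^t)f_N^t-f)\theta$ is exact on every fibre.
\end{lemma}

\begin{proof}
Choose smooth loops $C_1,\dots,C_l\subset\Mo$ which meet only at $p_0$, form a homology basis, and have Runge union in $X$. For $T\in\Acal\otimes\gf$ let $P_b(T)\in(\C^n)^l$ be the periods of $Tf\theta$ on the fibre over $b$. By nonflatness, the hyperplanes $\gf f_b(p)=f_b(p)^\perp$ span $\C^n$ as $p$ runs through any arc. Using $\gf$-valued bump functions on the loops, Mergelyan's theorem, and extension to $\Acal$, we see that $P_b$ is surjective. By compactness of $B$, all $P_b$ are surjective on one finite dimensional subspace, where they have a continuous family of right inverses $R_b$. The holomorphic maps sending $y\in(\C^n)^l$ to the periods of $(\exp(R_by)f_N^t-f)\theta$ converge, uniformly in $b$, $t$, and $|y|\le1$, to maps of the form $y+O(|y|^2)$. For large $N$, the contraction principle gives a unique zero $y_N(b,t)$ in a fixed small ball. It is continuous, vanishes at $t=0$, and tends uniformly to $0$. Take $T_N^t=R_by_N(b,t)$.
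\end{proof}

\subsection{Functions oscillating near the boundary}\label{ss:osc}
Identify a collar of a component of $bM$ with a collar of $b\D$ in $\overline\D$, and extend the structures $J_b$ from a smaller collar to $\overline\D$ by cutting off their Beltrami coefficients. Applying (F2) for each component, we find $r_0\in(0,1)$, closed neighbourhoods $U_b\subset M$ of $bM$, and a $\Cscr^1$-continuous family of $J_b$-holomorphic functions $h_b$ mapping each component of $U_b$ diffeomorphically onto $\{r_0\le|z|\le1\}$, with $|h_b|=1$ on $bM$. Put $U=\{(b,p):p\in U_b\}$. The arcs on which $\arg h_b$ is constant are called \emph{radial}, and $\hat p\in bM$ is the endpoint of the radial arc through $p\in U_b$. We have
\[
 \theta=\lambda\,dh/h\quad\text{on }U,
\]
where $\lambda$ is continuous and has no zeros. For a positive integer $N$ set
\[
 \zeta_N=h^N\ \text{ on }U,\qquad \zeta_N=0\ \text{ off }U,\qquad W_N=1+N|\zeta_N|.
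\]
The symbols $O$ and $o$ refer to $N\to\infty$, uniformly in all other variables. The following properties of the weight $W_N$ are elementary.
\begin{enumerate}[(W1)]
\item $W_N\to1$ on $B\times K$ for every compact $K\subset\Mo$.
\item The integrals of $W_N|\theta|$ over radial arcs are $O(1)$.
\item If $\varphi$ is continuous on $U$, then $N|\zeta_N|\,|\varphi(b,p)-\varphi(b,\hat p)|=o(W_N)$.
\end{enumerate}
For (W3), use uniform continuity near $bM$ and (W1) elsewhere.

\begin{lemma}\label{lem:osc}
Let $x(b,p,\zeta)$ be continuous on $B\times bM\times\overline\D$, holomorphic in $\zeta\in\D$, and zero for $\zeta=0$. Set $[x]_N(b,p)=x(b,\hat p,\zeta_N(b,p))$ on $U$ and $[x]_N=0$ off $U$. There are $x_N\in\Acal$ such that
\[
 N\,\big|x_N-[x]_N\big|=o(W_N)\quad\text{on }B\times M.
\]
In particular, $x_N=O(W_N/N)$.
\end{lemma}

\begin{proof}
Suppose first that $x=\beta(b)h^k\zeta^j$ on one boundary component and $x=0$ on the others, where $k\in\Z$ and $j\ge1$. Let $\chi$ be a smooth function on $M$, equal to $1$ near this component and supported in its collar for all $b$. By (W3), the functions $\varphi_N=\chi\beta h^{k+jN}$ satisfy the required estimate. The forms $\overline\partial_{J_b}\varphi_N$ are supported in a fixed compact subset of $\Mo$, where they are exponentially small in $N$. For $b$ near $b_0$, transport them by $\Psi_b$ and apply a Cauchy--Green operator of $(X,J_{b_0})$. With a partition of unity on $B$ we obtain continuous, exponentially small functions $\psi_N$ such that $x_N=\varphi_N-\psi_N\in\Acal$.

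In general, Fej\'er's theorem applied to $x/\zeta$ gives for every $\eta>0$ a finite sum $x'$ of such monomials with $|x-x'|\le\eta|\zeta|$. Then $N|[x]_N-[x']_N|\le\eta W_N$, and a diagonal choice completes the proof.
\end{proof}

\section{A Riemann--Hilbert lemma with parameters}\label{sec:RH}

\subsection{The model discs}
For $a\in\bA$, $g\in\C^n$, and $A\in\gf$, define
\[
 \nu=2(a\cdot g)g-(g\cdot g)a,\qquad
 Z(a,g,A)=(A\nu)\wedge\nu,\qquad
 Q(a,g,A)=\tfrac12Z^2a.
\]
These are polynomial maps, and $Z$ is linear in $A$. We have $\nu\cdot\nu=0=A\nu\cdot\nu$, whence $Z^2x=-(\nu\cdot x)(A\nu\cdot A\nu)\nu$ and $Z^3=0$. Thus the Eichler transformation $\exp(sZ)$ satisfies
\begin{equation}\label{eq:exp}
 \exp(sZ)a=a+sZa+s^2Q\in\bA\qquad\text{for all }s\in\C.
\end{equation}
Moreover,
\begin{equation}\label{eq:Q}
 Q(a,g,A)=-8(a\cdot g)^5(Ag\cdot Ag)\,g\qquad\text{if }g\cdot g=0.
\end{equation}

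Let $\Xi$ be the compact set of triples $\xi=(a,e,\omega)$ with $a\in\bA$, $|a|=1$, $e\in S^{n-1}\subset\R^n$, and $\omega\in\C$, $|\omega|=1$. In the application, $a$ comes from the Weierstrass data at a boundary point, and $e$ is the outward direction.

\begin{lemma}\label{lem:model}
There are constants $0<c<1<C$, entire maps $S,A:\C\to\gf$, and entire maps $g_\xi,Y_\xi:\C\to\C^n$ depending continuously on $\xi\in\Xi$, all vanishing at $0$ and with $g_\xi\cdot g_\xi=0$, such that the following holds. Define $\kappa_{\xi,\mu}:\C\to\C^n$ by $\kappa_{\xi,\mu}(0)=0$ and
\begin{equation}\label{eq:kappa}
 \zeta\,\kappa_{\xi,\mu}'(\zeta)=
 \omega\exp\big(\mu\, e\wedge Y_\xi(\zeta)\big)\,
 Q\big(\exp(S(\zeta))a,\,g_\xi(\zeta),\,A(\zeta)\big).
\end{equation}
Then, for all $\xi\in\Xi$ and $0\le\mu\le c$:
\begin{enumerate}[\rm(a)]
\item If $|\zeta|=1$, the vector $d=\Re\kappa_{\xi,\mu}(\zeta)$ satisfies
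\[
 |d|\le C/2,\qquad |d\cdot e|\le C\mu/2,\qquad d\cdot e+\mu|d|^2\ge2c\mu.
\]
\item $\int\max\{|\kappa'_{\xi,\mu}|-c,0\}\,|d\zeta|\ge4c$ along every path in $\overline\D$ whose endpoints are at distance $1/4$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Step 1: nonconstant discs orthogonal to $e$.}
Let $e_1,\dots,e_n$ be the standard basis. For $G\in SO(n,\C)$ put $x=G(e_1+\mathfrak ie_2)$, $y=Ge_3$, and
\[
 g(G,e)=(1+y\cdot e)x-(x\cdot e)(y+e).
\]
Since $x\cdot x=x\cdot y=0$ and $y\cdot y=e\cdot e=1$, this vector satisfies $g\cdot g=0$ and $g\cdot e=0$.

Fix $\xi$. Choose a real $T_0\in\gf$ with $\exp(T_0)e_3=e$. Then $g=g(\exp T_0,e)=2x\ne0$. The $SO(n,\R)$-orbit of $a$ spans $\C^n$, so $\exp(S_0)a\cdot g\ne0$ for some $S_0\in\gf$. The space $\gf g=g^\perp$ has dimension $n-1>n/2$ and hence is not isotropic, so $A_0g\cdot A_0g\ne0$ for some $A_0\in\gf$. By \eqref{eq:Q},
\[
 Q\big(\exp(S_0)a,\,g(\exp T_0,e),\,A_0\big)\ne0.
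\]
This is an open condition on $\xi$, so finitely many triples $(S_0,T_0,A_0)$ suffice for all of $\Xi$. Choose polynomials $S,T,A:\C\to\gf$ which vanish at $0$ and pass through these triples at $\zeta=1,2,\dots$, and set $g_\xi(\zeta)=\zeta\,g(\exp T(\zeta),e)$. The curves $\kappa_\xi=\kappa_{\xi,0}$ are now defined. Each of them is nonconstant, and $\kappa_\xi\cdot e=0$ by \eqref{eq:Q}.

\smallskip\noindent
\emph{Step 2: bending the discs.}
The loop $\Re\kappa_\xi|_{b\D}$ may pass through the origin, and we must lift it there in the direction $e$. We claim that there are polynomials $Y_\xi$, continuous in $\xi$ and vanishing at $0$, such that
\begin{equation}\label{eq:bend}
 \Re R_\xi+|\Re\kappa_\xi|^2>0\ \text{ on }b\D,\qquad
 \text{where }R_\xi(\zeta)=\int_0^\zeta Y_\xi\cdot d\kappa_\xi.
\end{equation}
This condition is open in $\xi$ and convex in $Y_\xi$. By a partition of unity it suffices to treat a single $\xi$.

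The real analytic map $\Re\kappa_\xi|_{b\D}$ is not identically zero, so it has finitely many zeros $\zeta_1,\dots,\zeta_m$. Let $k$ be a nonconstant component of $\kappa_\xi$, say the $j$-th. On the union of the segments $[0,\zeta_i]$, consider the continuous function which equals $\overline{\zeta_i\,\zeta k'(\zeta)}$ on $[0,\zeta_i]$. By Mergelyan's theorem it is a uniform limit of polynomials. A sufficiently close polynomial $P$ satisfies $\Re\int_0^{\zeta_i}\zeta P(\zeta)k'(\zeta)\,d\zeta>0$ for all $i$. Take $Y_\xi=\eta\zeta P(\zeta)e_j$ with $\eta>0$. Then $\Re R_\xi>0$ on a neighbourhood of the points $\zeta_i$ which does not depend on $\eta$. On the rest of $b\D$, the term $|\Re\kappa_\xi|^2$ dominates if $\eta$ is small. This proves the claim.

Since $(e\wedge Y_\xi)\kappa_\xi'=(Y_\xi\cdot\kappa_\xi')e$, the map $\kappa_{\xi,\mu}$ differs from $\kappa_\xi+\mu R_\xi e$ on $\overline\D$ by at most a constant times $\mu^2$. Hence (a) follows from \eqref{eq:bend} and compactness, for small $c$ and large $C$.

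\smallskip\noindent
\emph{Step 3: lengths.}
Fix $\xi_0$, and cover the finitely many zeros of $\kappa'_{\xi_0}$ in $\overline\D$ by open discs whose diameters have sum less than $1/8$. Off these discs, $|\kappa'_{\xi,\mu}|$ has a positive lower bound for $(\xi,\mu)$ near $(\xi_0,0)$. Projection to a line shows that a path as in (b) has length at least $1/8$ off the discs. By compactness of $\Xi$, (b) holds after decreasing $c$.
\end{proof}

\subsection{Attaching the discs}
The constants $c$ and $C$ are now fixed. They depend only on $n$.

\begin{lemma}\label{lem:RH}
Let $u$ be a regular family, and let $e$, $\delta$, $\mu$ be continuous maps from $B\times bM$ to $S^{n-1}$, $(0,\infty)$, and $(0,c]$, respectively. There is a deformation $u^t$ of $u$, which can be chosen small on compacts, such that the differences $d^t=u^t-u$ satisfy the following conditions.
\begin{enumerate}[\rm(i)]
\item $|d^t|\le C\delta$ and $|d^t\cdot e|\le C\mu\delta$ on $B\times bM$, for all $t\in[0,1]$.
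\item $d^1\cdot e+\mu|d^1|^2/\delta\ge c\mu\delta$ on $B\times bM$.
\item $L(u_b^1)\ge L(u_b)+c\min\delta$ for all $b\in B$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Step 1: the new Weierstrass data.}
On $B\times bM$ set
\[
 \xi=\Big(\frac f{|f|},\,e,\,\frac\lambda{|\lambda|}\Big)\in\Xi,\qquad
 \beta=\Big(\frac{\delta}{|\lambda|\,|f|^5}\Big)^{1/2}.
\]
Apply Lemma \ref{lem:osc} to the coordinates of the maps $S(\zeta)$, $g_\xi(\zeta)$, $\beta A(\zeta)$, and $\mu\,e\wedge Y_\xi(\zeta)$. Denote the results by $S_N$, $g_N$, $A_N$, $E_N$, respectively. Thus $g_N\in\Acal^n$, and the other three belong to $\Acal\otimes\gf$. The map $g_N$ need not be null. With $s=\min\{2t,1\}$ and $\tau=\max\{2t-1,0\}$, put
\[
 a_N=\exp(sS_N)f,\qquad
 f_N^t=\exp(sE_N)\exp\!\big(\sqrt{\tau N}\,Z(a_N,g_N,A_N)\big)\,a_N.
\]
This is a homotopy in $\Acal^n$, starting at $f$, with values in $\bA$.

The maps $S_N,g_N,A_N,E_N$ are $O(W_N/N)$, hence bounded. Also, $s=1$ whenever $\tau>0$. In the expansion \eqref{eq:exp}, the first term therefore contributes $f+O(W_N/N)$, and the second contributes $O(W_N/\sqrt N)$. The third contributes
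\[
 \tau N\exp(E_N)\,Q\big(\exp(S_N)f,g_N,A_N\big).
\]
By Lemma \ref{lem:osc}, we may replace each of the four maps $x_N$ here by $[x]_N$, with an error $o(W_N)$. Since $[\beta A]_N=O(|\zeta_N|)$, property (W3) then allows us to replace $f(b,p)$ by $f(b,\hat p)$. By \eqref{eq:Q}, \eqref{eq:kappa}, and the choice of $\beta$, we obtain
\[
 f_N^t=f+\tau N\frac{\delta}{\lambda}\,\zeta_N\,\kappa'_{\xi,\mu}(\zeta_N)+o(W_N),
\]
where $\delta,\lambda,\xi,\mu$ are evaluated at $(b,\hat p)$ and the middle term is zero off $U$.

In particular $f_N^t=O(W_N)$, and $f_N^t\to f$ on compact subsets of $B\times\Mo$ by (W1). Let $f^t=\exp(T_N^t)f_N^t$ be given by Lemma \ref{lem:period}; then $f^t-f_N^t=o(W_N)$. Using $d\zeta_N=N\zeta_N\,dh/h$, and (W3) for $\lambda$, we get
\begin{equation}\label{eq:main}
 f^t\theta=f\theta+\tau\delta\,\kappa'_{\xi,\mu}(\zeta_N)\,d\zeta_N+o(W_N)\,\theta.
\end{equation}
For large $N$ all the maps $f_b^t$ are nonflat, and
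\[
 u^t_b(p)=u_b(p_0)+\Re\int_{p_0}^pf_b^t\theta_b
\]
is a deformation of $u$. It becomes arbitrarily small on compacts as $N$ grows.

\smallskip\noindent
\emph{Step 2: boundary values.}
Join $p_0$ to $p\in bM$ by a path of bounded length in a fixed compact subset of $\Mo$, followed by the radial arc ending at $p$. The quantities $\delta,\xi,\mu$ in \eqref{eq:main} are constant along this arc. By (W1) and (W2),
\[
 d^t=\tau\delta\,\Re\kappa_{\xi,\mu}(\zeta_N)+o(1)\qquad\text{on }B\times bM.
\]
Here $|\zeta_N|=1$, and $\delta,\mu$ are bounded away from zero. So (i) and (ii) follow from Lemma \ref{lem:model}(a) for large $N$.

\smallskip\noindent
\emph{Step 3: the boundary distance.}
Put $\delta_0=\min\delta$. Choose a compact neighbourhood $K\subset\Mo$ of $p_0$ such that the $u_b$-distance from $p_0$ to $M\setminus K$ exceeds $L(u_b)-c\delta_0/2$ for all $b$. For large $N$ the corresponding $u^1_b$-distance exceeds $L(u_b)-c\delta_0$, and $|\zeta_N|<1/4$ on $B\times K$.

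Consider a path from $p_0$ to $bM$. After leaving $K$, it reaches a point $p_1$ with $|\zeta_N(p_1)|=1/2$. Follow it from there until $|\zeta_N-\zeta_N(p_1)|$ first equals $1/4$. On this piece $\log h_b$ stays within $1/N$ of its initial value, so $\delta,\xi,\mu$ differ by $o(1)$ from their values at $\hat p_1$. Furthermore, $|d\zeta_N|$ and $W_N|\theta|$ are both comparable to $N|\theta|$ there. With $\delta,\xi,\mu$ frozen at $\hat p_1$, formula \eqref{eq:main} gives
\[
 |f^1\theta|\ge\delta\max\{|\kappa'_{\xi,\mu}(\zeta_N)|-c,0\}\,|d\zeta_N|
\]
on this piece, for all $N$ exceeding a bound which is independent of $b$ and of the path. By Lemma \ref{lem:model}(b), the piece has length at least $4c\delta_0/\sqrt2>2c\delta_0$. This proves (iii).
\end{proof}

\section{Proof of Theorems \ref{th:CY} and \ref{th:convex}}\label{sec:proofs}

\subsection{Preparations}\label{ss:two}
We use Lemma \ref{lem:RH} first to increase the boundary distance, and then to push the boundary outwards.

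\begin{lemma}\label{lem:long}
Given $\epsilon,\Lambda>0$, every regular family $u$ has a deformation, which can be chosen small on compacts, such that $|u^t-u|<\epsilon$ on $B\times M$ for all $t$, and $L(u_b^1)>\Lambda$ for all $b$.
\end{lemma}

\begin{proof}
Put $\eta=\epsilon/(4C)$, $w=u-\eta e_1$, and $\delta=\eta/\sqrt k$ for an integer $k\ge c^{-2}$. We apply Lemma \ref{lem:RH} $k$ times. If $u'$ is the current family and $v=u'-w$ satisfies $|v|\ge\eta$ on $B\times bM$, we take $e=v/|v|$ and $\mu=\delta/(2|v|)\le c$. Then
\[
 |v+d^t|^2-|v|^2=2|v|\big(d^t\cdot e+\mu|d^t|^2/\delta\big).
\]
This is at most $2C^2\delta^2$ by (i). It is positive for $t=1$ by (ii), so we can continue. Throughout the resulting deformation we have $|u^t-w|^2\le\eta^2+2C^2k\delta^2\le4C^2\eta^2$ on $B\times bM$. Thus $|u^t-u|\le3C\eta<\epsilon$ there, and also on $B\times M$ by the maximum principle. By (iii), the boundary distance has grown by at least $ck\delta=c\eta\sqrt k$, which exceeds $\Lambda$ for large $k$.
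\end{proof}

Let $\rho$ be a convex exhaustion function on a convex domain in $\R^n$, and let $\min\rho<a<r$. We call $\Sigma=\{a\le\rho\le r\}$ a \emph{shell} if $\rho$ is smooth with positive definite Hessian near $\Sigma$.

\begin{lemma}\label{lem:push}
For every shell there are constants $c_1,C_1>0$ and $\sigma_0\in(0,1/2)$ with the following property. Let $0<\sigma\le\sigma_0$ and $\Lambda>0$. Let $u$ be a regular family, and let $w:B\times bM\to\R^n$ be continuous with $a\le\rho(u-w)<r$. Then $u$ has a deformation, which can be chosen small on compacts, such that $L(u^1_b)>\Lambda$ for all $b$ and the gaps $\gamma^t=r-\rho(u^t-w)$ satisfy
\[
 |u^t-u|<C_1\sigma\sqrt{\gamma^0},\qquad
 |\gamma^t-\gamma^0|<\sigma\gamma^0,\qquad
 \gamma^1<(1-c_1\sigma^2)\gamma^0\qquad\text{on }B\times bM.
\]
\end{lemma}

\begin{proof}
By convexity, $\nabla\rho\ne0$ on $\Sigma$. Put $e=\nabla\rho/|\nabla\rho|$. Taylor's formula gives constants $k,k'>0$ such that, for $x\in\Sigma$ and all sufficiently small $d$,
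\[
 |\nabla\rho(x)|\big(d\cdot e(x)+k|d|^2\big)\le\rho(x+d)-\rho(x)
 \le|\nabla\rho(x)|\big(d\cdot e(x)+k'|d|^2\big).
\]
Apply Lemma \ref{lem:RH} with $e(u-w)$, $\delta=\sigma\sqrt{\gamma^0}$, and $\mu=k\delta$, which is allowed for small $\sigma$. By (i), $|\gamma^t-\gamma^0|$ is at most a constant times $\sigma^2\gamma^0$. By (ii), $\gamma^0-\gamma^1\ge ck\sigma^2\gamma^0\min_\Sigma|\nabla\rho|$. This gives the three strict inequalities. They persist if we continue by Lemma \ref{lem:long} with a small enough $\epsilon$.
\end{proof}

\subsection{The induction}\label{ss:ind}
Now $B$ need not be compact. Exhaust it by compact sets $B_j\subset\mathring B_{j+1}$, all equal to $B$ if $B$ is compact. Choose continuous functions $\chi_j:B\to[0,1]$, equal to $1$ on $B_j$ and supported in $\mathring B_{j+1}$.

Start with a regular family $u^{(0)}=u$, a compact set $K_0\subset\Mo$, and $\epsilon_0>0$. In step $j\ge1$ we take a deformation $u^t$ of $u^{(j-1)}$ over $B_{j+1}$ such that $L(u^1_b)>j$ and
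\[
 |u^t-u^{(j-1)}|<2^{-j}\epsilon_0,\qquad
 |f^t-f^{(j-1)}|<2^{-j-1}|f^{(j-1)}|\qquad\text{on }B_{j+1}\times K_{j-1}.
\]
Set $u^{(j)}_b=u_b^{\chi_j(b)}$ for $b\in B_{j+1}$, and $u_b^{(j)}=u_b^{(j-1)}$ otherwise. Then choose a compact neighbourhood $K_j\subset\Mo$ of $K_{j-1}\cup\{p_0\}$ such that the $u_b^{(j)}$-distance from $p_0$ to $M\setminus K_j$ exceeds $j$ for all $b\in B_j$. We arrange that the sets $K_j$ exhaust $\Mo$.

The sequences $u^{(j)}$ and $f^{(j)}$ converge on compact subsets of $B\times\Mo$ to maps $\tilde u$ and $\tilde f$, with $|\tilde f|\ge|f^{(j)}|/2$ on $B\times K_j$. Hence every $\tilde u_b$ is a $J_b$-conformal minimal immersion, and a divergent path from $p_0$ has length at least $j/2$ for all large $j$. So $\tilde u$ is a complete family. It has the flux of $u$, agrees with $u$ at $p_0$, and is $\epsilon_0$-close to $u$ on $B\times K_0$. It remains to specify the deformations.

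\begin{proof}[Proof of Theorem \ref{th:CY}]
In step $j$ use Lemma \ref{lem:long} with the bound $2^{-j-1}\min_{B_{j+1}}\epsilon$. Then $u^{(j)}$ converges uniformly on compact subsets of $B\times M$, and $|\tilde u_b-u_b|\le\epsilon(b)/2$.
\end{proof}

\begin{proposition}\label{prop:shell}
Given a shell $\Sigma=\{a\le\rho\le r\}$ and $a'\in(a,r)$, there is a constant $C_2$ with the following property. For every regular family $u$ with $a'\le\rho(u)<r$ on $B\times bM$ there is a homotopy $u^t:B\times M\to\R^n$, $t\in[0,\infty]$, with $u^0=u$, such that:
\begin{enumerate}[\rm(a)]
\item $u^t$ is a regular family for $t<\infty$, and $u^\infty$ restricts to a complete family obtained by the above induction, for any given $K_0$ and $\epsilon_0$.
\item $u^t(B\times bM)\subset\Sigma$ for all $t$, and $\rho(u^\infty)=r$ on $B\times bM$.
\item $\max_M|u_b^t-u_b|\le C_2\max_{bM}\big(r-\rho(u_b)\big)^{1/2}$ for all $b$ and $t$.
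\end{enumerate}
\end{proposition}

\begin{proof}
Fix $\sigma\le\sigma_0$ with $(1+\sigma)^2(r-a')\le r-a$. In step $j$ use Lemma \ref{lem:push} with $w=0$, and run its deformation, up to time $\chi_j(b)$, during the interval $[j-1,j]$. For a given $b$, the numbers $\chi_j(b)$ are first $0$ and then $1$, with at most one value in between. A partial step multiplies the gap $r-\rho$ by at most $1+\sigma$, and each full step multiplies it by at most $1-c_1\sigma^2$. Hence the gap is positive and at most $(1+\sigma)^2(r-a')$ at all finite times. So the boundary stays in $\Sigma$ and the lemma remains applicable. The gaps and the displacements decrease geometrically, locally uniformly in $b$. Together with the maximum principle, this gives continuity at $t=\infty$ and properties (b) and (c).
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:convex}]
Choose $x_0\in D\setminus u(B\times bM)$. By the maximum principle, a harmonic map $\Mo\to\overline D$ which sends $p_0$ into $D$ has all its values in $D$.

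If $D$ is bounded, smooth, and strongly convex, let $\rho$ be the square of its Minkowski functional with centre $x_0$. Proposition \ref{prop:shell} with $r=1$ and small $a<a'$ gives the result.

In general, take a smooth convex exhaustion function on $D$, add $|x|^2$, and subtract the linear part at $x_0$. We obtain an exhaustion function $\rho$ with positive definite Hessian and minimum point $x_0$. Suppose that a regular family $v$ with values in $D$ satisfies
\begin{equation}\label{eq:collar}
 \rho(v)>a>\min\rho\qquad\text{on }B\times(M\setminus\mathring K)
\end{equation}
for some compact $K\subset\Mo$. We claim that $v$ has a deformation in $D$, small on compacts and preserving \eqref{eq:collar}, after which both $\rho|_{B\times bM}$ and the boundary distance are as large as desired.

Choose a large $r>\max\rho(v)$ and a number $a'$ with $a<a'<\min_{B\times bM}\rho(v)$. Apply Lemma \ref{lem:push} repeatedly, with $w=0$ and with $\sigma$ so small that every displacement is less than the distance between $\{\rho\le a\}$ and $\{a'\le\rho\le r\}$. All values stay in $\{\rho<r\}$ by the convex hull property. Before each application we have $\rho>a'$ outside $B\times K'$ for some compact $K'\subset\Mo$, so \eqref{eq:collar} is preserved there. We preserve it on $B\times(K'\setminus\mathring K)$ by making the deformation small on $K'$. The gap tends to $0$ geometrically, which proves the claim.

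Choose $K_0$ so large that $u$ satisfies \eqref{eq:collar} with $K=K_0$ and some $a=a_0$. Use the claim in every step of the induction, and choose $K_j$ such that $\rho(u^{(j)})>a_0+j$ on $B\times(M\setminus\mathring K_j)$. If each step is small enough on the preceding compact set, all these inequalities persist. In the limit, $\rho(\tilde u)\ge a_0+j$ on $B\times(\Mo\setminus K_j)$, so $\tilde u$ is proper.
\end{proof}

\section{Proof of Theorem \ref{th:hp} and Corollary \ref{cor:disc}}\label{sec:hp}

An inclusion $E'\subset E$ is a weak homotopy equivalence if every map of pairs $(B,bB)\to(E,E')$, where $B$ is a closed ball of dimension $k\ge0$, can be deformed through maps of pairs into $E'$.

Choose a smooth family of orientation preserving embeddings $\psi_s:X\to\Mo$, $0<s\le1$, such that $\psi_s|_M$ converges smoothly to $\psi_0=\Id_M$ as $s\to0$. If $b\mapsto u_b\in\Mscr$ is continuous, then $u_b\circ\psi_s$ is a regular family over $B\times(0,1]$ for the complex structures which it induces on $X$. This is why we need varying complex structures and noncompact parameter spaces. On $\Mo$ these structures depend continuously on $(b,s)\in B\times[0,1]$ in the smooth topology. By interior elliptic estimates, a family which is harmonic for them and continuous in the uniform topology is continuous in the topology of $\Mscr$. This applies to the families obtained below from Section \ref{sec:proofs}.

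\subsection{Proof of part (a)}
Apply Theorem \ref{th:CY} to $u_b\circ\psi_s$ with $\epsilon(b,s)=s$. We obtain a homotopy in $\Mscr$ which equals $u_b$ at $s=0$ and lies in $\Mscr^c$ for all $s>0$. So $\Mscr^c\subset\Mscr$ is a weak homotopy equivalence. It remains to prove the same for $\Mscr\to\Imm(\Mo)$. Fix a smooth positively oriented complex structure $J$ on $X$.

\begin{lemma}\label{lem:thin}
Every map $b\mapsto u_b$ from a sphere $B$ to $\Mscr$ is homotopic to a map $b\mapsto v_b\circ\psi$, where $V\subset(X,J)$ is a domain, $b\mapsto v_b\in\CMI(V)$ is continuous, and $\psi:M\to V$ is an embedding and a homotopy equivalence.
\end{lemma}

\begin{proof}
Replacing $u_b$ by $u_b\circ\psi_1$, we may assume that $u_b$ is defined on $X$, where it induces a complex structure $J_b$. Let $z_b:X\to\C$ be given by (F3). These local coordinates provide a continuous family of germs of $(J,J_b)$-biholomorphisms fixing $p_0$ and a nonzero tangent vector at $p_0$. Linear interpolation in a chart joins these germs to the identity. By isotopy extension we may therefore assume that $J_b=J$ near a small closed disc $\Delta\ni p_0$.

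Let $\Gamma\subset\Mo$ be a spine of $M$ consisting of $\Delta$ and disjoint arcs attached to it. Mergelyan's theorem and a partition of unity on $B$ give a continuous family of $J$-holomorphic functions $z_b'$ on $X$ which are $\Cscr^1$-close to $z_b$ on $\Delta$ and along the arcs. Near $\Gamma$ define
\[
 \iota_b^t=z_b^{-1}\circ\big((1-t)z_b+tz_b'\big),\qquad t\in[0,1],
\]
taking the branch close to the identity. Along the arcs, $dz_b$ and $dz'_b$ preserve orientation and nearly agree on the tangent vector. Hence $d\iota_b^t$ is invertible at all points of $\Gamma$. Also, $\iota^t_b|_\Gamma$ is injective, being $\Cscr^1$-close to the inclusion. So all $\iota_b^t$ embed a fixed regular neighbourhood $V$ of $\Gamma$ into $X$, and $\iota_b^1$ is $(J,J_b)$-holomorphic. Shrink $M$ by an isotopy to an embedding $\psi:M\to V$, and then follow $u_b\circ\iota_b^t\circ\psi$. The lemma holds with $v_b=u_b\circ\iota_b^1$.
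\end{proof}

Suppose that a sphere in $\Mscr$ is null-homotopic in $\Imm(\Mo)$. The corresponding sphere $v_b$ is then null-homotopic in $\Imm(V)$ by the Smale--Hirsch theorem, and hence in $\CMI(V)$ by (F4). Thus $\Mscr\to\Imm(\Mo)$ is injective on path components and on homotopy groups. It is also surjective on them, because the composition $\CMI(X)\to\Mscr\to\Imm(\Mo)$ is a weak homotopy equivalence by (F4). This proves (a).

\subsection{Proof of part (b)}
Consider the spaces
\[
 \Zscr=\Mscr\times\Cscr(bM,\R^n\setminus\{0\}),\quad
 \Nscr=\{u\in\Mscr:0\notin u(bM)\},\quad
 \Nscr_1=\{u\in\Nscr:|u|\le1\},
\]
and embed $\Nscr$ in $\Zscr$ by $u\mapsto(u,u|_{bM})$. By the proof of (a), it suffices to show that the inclusions $\Pscr\subset\Nscr_1\subset\Nscr\subset\Zscr$ are weak homotopy equivalences. For the middle one this follows by rescaling.

\smallskip\noindent
\emph{The inclusion $\Nscr\subset\Zscr$.}
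Let $b\mapsto(u_b,v_b)$ be a map of pairs $(B,bB)\to(\Zscr,\Nscr)$. Put $w_b=u_b|_{bM}-v_b$, so that $w_b=0$ for $b\in bB$. Any homotopy $u_b^t$ in $\Mscr$ with $u^t-w\ne0$ on $B\times bM$ gives a homotopy of maps of pairs $(u^t_b,u^t_b|_{bM}-w_b)$. Precomposing with $\psi_s$ for small $s$, we may thus assume that $u$ is regular.

Take $\rho(x)=|x|^2$, and choose $0<a<r$ such that $a\le|u-w|^2<r$ and $|w|^2<r$ on $B\times bM$. Apply Lemma \ref{lem:push} repeatedly with $C_1\sigma\sqrt r<\sqrt a$. Then $u^t-w$ never vanishes on $B\times bM$, and after finitely many steps we reach a family $u'$ with $|u'-w|>|w|$ there. The homotopy of maps of pairs $(u'_b,u'_b|_{bM}-(1-t)w_b)$ now ends in $\Nscr$.

\smallskip\noindent
\emph{The inclusion $\Pscr\subset\Nscr_1$.}
Let $b\mapsto u_b$ be a map of pairs $(B,bB)\to(\Nscr_1,\Pscr)$. Choose a small continuous function $s(b)\ge0$ which vanishes exactly on $bB$, and deform $u_b$ to $u_b'=u_b\circ\psi_{s(b)}$ within $\Nscr_1$. Over the open ball $B\setminus bB$, the family $u'$ is regular. By the maximum principle it satisfies $a'\le|u'_b|^2<1$ on $bM$, for some constant $a'>0$.

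Apply Proposition \ref{prop:shell} over $B\setminus bB$, with $\rho(x)=|x|^2$, $a=a'/2$, and $r=1$. It gives a homotopy in $\Nscr_1$ which ends in $\Pscr$. Since $\max_{bM}(1-|u'_b|^2)\to0$ as $b\to bB$, property (c) shows that this homotopy extends continuously to $B$ as the constant homotopy on $bB$. This completes the proof of Theorem \ref{th:hp}. \qed

\begin{proof}[Proof of Corollary \ref{cor:disc}]
Take $M=\overline\D$ with its standard complex structure, and let $\Mscr_0\subset\Mscr$ consist of the conformal maps. On $\Mscr_0$ the topology of $\Mscr$ is the uniform one. Use the dilations $z\mapsto(1-s/2)z$ in place of $\psi_s$. The first paragraph of the proof of (a), and the proof of (b), then take place within $\Mscr_0$. Hence the two spaces in the corollary are weakly equivalent to $\Mscr_0$ and $\Mscr_0\times\Cscr(S^1,S^2)$, respectively. The restriction $\Mscr_0\to\CMI(\D)$ has the homotopy inverse $u\mapsto u(\,\cdot\,/2)$, and $\CMI(\D)$ is weakly equivalent to $V_2(\R^3)=SO(3)$ by (F4).
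\end{proof}

\end{document}
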